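\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\dimM}{\dim_{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up limits of the K\"ahler-Ricci flow]{A short proof of the geometric regularity of blow-up limits of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

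\begin{abstract}
Hallgren, Jian, Song and Tian proved that Type I blow-up limits of the K\"ahler-Ricci flow at Ricci vertices are continuous in time, and that every time slice is a singular space with singularities of codimension at least four and conical tangent cones. We give a short proof of both theorems. The main step is a local $\frac12$-H\"older estimate in time for the distance. We derive it from the forward heat equation and Taylor's formula for the K\"ahler form. This step needs no Harnack inequality, no Gaussian bound, no backward heat equation and no global scalar curvature bound.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section{Introduction}

A finite time singularity of the K\"ahler-Ricci flow is usually studied through its Type I rescalings. In the Fano case, Perelman bounded the scalar curvature of these rescalings \cite{SeT}. For a general projective flow, Jian, Song and Tian \cite{JST} obtained such a bound near the minimum points of a Ricci potential, which they named Ricci vertices. Bamler's theory \cite{Bam20a,Bam20b,Bam20c} produces a limit of the rescaled flows at these points. However, it allows the limit to jump at some times, and it measures the singular set in space-time and not slice by slice. Hallgren, Jian, Song and Tian \cite{HJST} ruled out the jumps and described every time slice. Our purpose is to give a simpler proof of their two main theorems.

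The central difficulty is to show that distances cannot grow quickly. Under a global scalar curvature bound, Bamler and Zhang \cite{BZ17,BZ19} proved a $\frac12$-H\"older estimate in time. The proof in \cite{HJST} evolves a distance function by the backward heat equation. As the scalar curvature is only locally bounded there, it requires a new Li-Yau inequality, Gaussian bounds, a volume growth estimate, a preliminary global distortion estimate and a weighted integral gradient estimate.

A second route has recently become available. Jian and Song \cite{JS1} proved the global Type I bound for the scalar curvature, using Bamler's structure theory and a vanishing argument on singular shrinkers. With that bound one can appeal to \cite{BZ19,Bam18}; compare \cite{JS2}. One can also use the distortion estimate of Li, Qu, Song and Wu \cite{LQSW}, which needs no noncollapsing. Their proof again rests on a gradient estimate for the backward heat equation, obtained from a dyadic integral estimate for $|\ric|$ against the forward heat kernel.

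We use neither the global Type I bound nor the backward equation. Along a K\"ahler-Ricci flow, for any fixed time $b$,
\begin{equation}\label{key}
\tr_{\omega_s}\omega_b-n=(\partial_s-\Delta_{g_s})\int_s^b(b-\sigma)R(\cdot,\sigma)\,d\sigma .
\end{equation}
The integral is quadratically small in $b-s$. It follows that a function which is $1$-Lipschitz at time $b$ is almost $1$-Lipschitz \emph{on average} at slightly earlier times. The forward heat flow turns this average bound into a pointwise one, and the distortion estimate follows.

The passage to the limit is also shorter than in \cite{HJST}. Continuity is read off from one real function of time, the mean distance. The volume bounds come from the conjugate heat measure. The dimension of the singular set comes from one compactness argument, with no integral curvature estimates.

\subsection{Statement of the main results}

Let $X$ be a compact K\"ahler manifold of complex dimension $n\geq2$, and let $\omega(t)$ solve
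\[
\partial_t\omega=-\ric(\omega),\qquad \omega(0)=\omega_0,
\]
where $[\omega_0]$ is rational. Suppose that the maximal existence time is finite, and normalize it to be $1$. The limiting class $\vartheta$ is semi-ample and defines a morphism $\Phi:X\to Y$ onto a normal projective variety. Fix a smooth closed $(1,1)$-form $\theta_Y$ on $Y$ whose pullback, also written $\theta_Y$, lies in $\vartheta$. There is a smooth function $u$ on $X\times[0,1)$ with
\begin{equation}\label{potential}
\ric(\omega(t))-\frac{\omega(t)}{1-t}=-\frac{\theta_Y}{1-t}-\ddbar u .
\end{equation}
A \emph{Ricci vertex} at time $t$ is a minimum point of $u(\cdot,t)$.

Let $t_i\nearrow1$, let $p_i$ be a Ricci vertex at time $t_i$, and put
\[
g_{i,t}=(1-t_i)^{-1}g\big(t_i+(1-t_i)t\big),\qquad -\frac{t_i}{1-t_i}\leq t<1 .
\]
Let $(\cX,(\nu_{p_\infty;t}))$ be any subsequential $\bF$-limit of these flows based at $(p_i,0)$, taken future continuous and of full support. Write $\cX=\cR\sqcup\cS$ for its decomposition into regular and singular parts.

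The final slice needs a convention, because in Bamler's normalization it is a single point. As in the remark that closes Section 3 of \cite{HJST}, we let $\cX_0$ be the time $0$ slice of the limit based at $(p_i,\frac12)$. We check in Section \ref{sec:cont} that this limit extends $\cX_{<0}$.

The first two theorems are Theorems 1.1 and 1.2 of \cite{HJST}.

\begin{theorem}\label{main1}
The metric flow $\cX$ is continuous on $(-\infty,0]$ in the Gromov-$W_1$ sense. There are points $q_t\in\cX_t$ such that $t\mapsto(\cX_t,d_t,q_t)$ is continuous on $(-\infty,0]$ in the pointed Gromov-Hausdorff sense. Along a subsequence, this map is the locally uniform limit of $t\mapsto(X,d_{g_{i,t}},p_i)$.
\end{theorem}

\begin{theorem}\label{main2}
For every $t\in(-\infty,0]$:
\begin{enumerate}
\item $(\cX_t,d_t,\cR_t,g_t)$ is a singular space of dimension $2n$;
\item $\dimM\cS_t\leq2n-4$;
\item every tangent cone of $(\cX_t,d_t)$ is a metric cone. It is also a singular space whose singular set has Minkowski dimension at most $2n-4$.
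\end{enumerate}
\end{theorem}

Both follow from an estimate for smooth flows. Let $(M,(g_t)_{t\in I})$ be a K\"ahler-Ricci flow on a compact manifold of complex dimension $n$. Adapting a notion from \cite{JST}, we call $v:M\times I\to[1,\infty)$ a \emph{$\Lambda$-barrier} if
\begin{equation}\label{barrier}
-\Lambda\leq R\leq\Lambda v,\qquad |\partial_tv|+|\Delta v|+|\nabla v|\leq\Lambda v .
\end{equation}
We allow $v$ to be a smooth function plus a locally Lipschitz function of $t$ alone, so the second inequality is required for almost every $t$.

\begin{theorem}\label{main3}
Suppose that the flow has a $\Lambda$-barrier $v$. Let $0<t-s\leq A$, $[t-3(t-s),t]\subset I$ and $v(p,t)\leq A$. Then for all $x,y\in B(p,s,A)\cup B(p,t,A)$,
\begin{gather}
\int_Md_s(x,\cdot)\,d\nu_{x,t;s}\leq C\sqrt{t-s},\label{moment}\\
|d_t(x,y)-d_s(x,y)|\leq C\sqrt{t-s},\label{distortion}
\end{gather}
where $\nu_{x,t;s}$ is the conjugate heat measure and $C=C(n,\Lambda,A)$.
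\end{theorem}

Theorem \ref{main3} is proved directly from the evolution equations. For Theorems \ref{main1} and \ref{main2} we also quote the Ricci potential estimate of \cite{JST}, standard volume and heat kernel bounds, and Bamler's general theory. All of these are inputs of \cite{HJST} as well. The structure theory \cite{Bam20c} is needed only for Theorem \ref{main2}. No result of \cite{HJST}, and no earlier distortion estimate, is used. Since \eqref{key} is a K\"ahler identity, we do not recover the auxiliary results for Riemannian flows in Section 4 of \cite{HJST}.

Section \ref{sec:pre} fixes notation and states the general results that we quote. Section \ref{sec:3} proves Theorems \ref{main3} and \ref{main1}. Section \ref{sec:4} proves Theorem \ref{main2}.

\section{Conventions and preliminary results}\label{sec:pre}

\subsection{Notation and conventions}

All smooth flows live on compact connected manifolds of real dimension $2n$. We set $g=2\omega(\cdot,J\cdot)$, so that
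\[
\partial_tg=-2\ric_g,\qquad \Delta=\tr_\omega\ddbar,\qquad R=\tr_\omega\ric(\omega).
\]
Along the K\"ahler-Ricci flow,
\begin{equation}\label{kahler}
\partial_t\log\omega^n=-R,\qquad \partial_t\ric(\omega)=\ddbar R .
\end{equation}
We write $d_t$, $|\cdot|_t$ and $B(x,t,r)$ for the distance, norms and balls of $g_t$, and $\Box=\partial_t-\Delta$. Let $K(x,t;y,s)$ be the heat kernel, and put
\[
d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s,\qquad P_{s,t}f(x)=\int_Mf\,d\nu_{x,t;s}.
\]
Each $\nu_{x,t;s}$ is a probability measure, and $t\mapsto P_{s,t}f$ is the heat flow starting from $f$ at time $s$. For a function $F$ on space-time, Duhamel's formula reads
\begin{equation}\label{duhamel}
\frac{d}{ds}P_{s,t}\big(F(\cdot,s)\big)=P_{s,t}\big(\Box F(\cdot,s)\big).
\end{equation}
If $\Box w=0$, then
\begin{equation}\label{bochner}
\Box|\nabla w|^2=-2|\nabla^2w|^2,\qquad \Box\Delta w=2\langle\ric,\nabla^2w\rangle,\qquad \Box R=2|\ric|^2 .
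\end{equation}

\begin{definition}[\cite{Bam18,Bam20c}]
Let $(N,d)$ be a complete, locally compact length space, and let $\cR_N\subset N$ be open and dense. Suppose that $\cR_N$ is a smooth $2n$-manifold with a Riemannian metric $g$ whose length metric is $d|_{\cR_N}$. The tuple $(N,d,\cR_N,g)$ is a \emph{singular space} of dimension $2n$ if for each compact set there is a constant $C$ such that
\[
C^{-1}r^{2n}\leq|B(x,r)\cap\cR_N|_g\leq Cr^{2n}
\]
for all $x$ in that set and all $0<r<1$.
\end{definition}

The inequality $\dimM S\leq k$ means that for each $\alpha>k$, every bounded subset of $S$ can be covered by $O(\rho^{-\alpha})$ balls of radius $\rho$ as $\rho\to0$. We fix a complete metric $d_{PGH}$ that induces pointed Gromov-Hausdorff convergence of proper length spaces.

\subsection{Entropy and heat kernel bounds}

By \cite[Corollaries 3.7, 3.8]{Bam20a}, there is a constant $H=H(n)$ such that
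\begin{equation}\label{concentration}
\iint d_s^2\,d\nu_{x,t;s}\,d\nu_{y,t;s}\leq d_t^2(x,y)+H(t-s).
\end{equation}
For a flow on $[-T,0]$, our noncollapsing assumption is a bound for Perelman's $\nu$-entropy:
\begin{equation}\label{entropy}
\nu[g_{-T},2T]\geq-\Lambda .
\end{equation}
The pointed Nash entropy $\cN_{x,t}(\tau)$ is invariant under parabolic rescaling and nonincreasing in $\tau$. Under \eqref{entropy} it lies in $[-\Lambda,0]$; see \cite[Section 5]{Bam20a}.

\begin{lemma}\label{standard}
Assume \eqref{entropy} and $R\geq-\Lambda$. Let $A\geq1$, $T\geq4A$, $-A\leq s<t\leq0$ and $0<r\leq1$. The following hold with $C=C(n,\Lambda,A)$.
\begin{enumerate}
\item $|B(y,s,r)|_{g_s}\leq Cr^{2n}$. If $R(\cdot,s)\leq A$ on this ball, then also $|B(y,s,r)|_{g_s}\geq C^{-1}r^{2n}$.
\item $K(x,t;y,s)\leq C(t-s)^{-n}$. If $R(y,\cdot)\leq A$ on $[s,t]$, then $K(y,t;y,s)\geq C^{-1}(t-s)^{-n}$.
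\item If $\Box w=0$ and $0<w<L$ on $M\times[s,t]$, then $\sqrt{\log(L/w(\cdot,t))}$ is $(t-s)^{-1/2}$-Lipschitz for $d_t$.
\end{enumerate}
\end{lemma}

The upper bounds are \cite[Theorems 8.1, 7.1]{Bam20a}. The volume lower bound is Perelman's noncollapsing theorem, in the form of \cite[Remark 13.13]{KL}. The kernel lower bound is \cite[Corollary 9.5]{Per}, applied with the constant curve. Item (3) is \cite[Theorem 3.2]{Zh}.

\subsection{Metric flows and $\bF$-convergence}

We refer to \cite{Bam20b} for the definitions and list the facts that we use. Consider pointed Ricci flows $(M_i,(g_{i,t})_{t\in[-T_i,0]},p_i)$ with $T_i\to\infty$, and put $\mu^i_t=\nu_{p_i,0;t}$.

\begin{theorem}[Bamler \cite{Bam20b}]\label{compactness}
A subsequence $\bF$-converges on compact time intervals to a future continuous, $H$-concentrated metric flow pair $(\cX,(\mu_t)_{t<0})$. The limit of this subsequence is unique up to isometry. Each $\cX_t$ is complete, and $\mu_t$ has full support and variance at most $H|t|$.

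The convergence takes place within a correspondence, which provides metric spaces $Z_t$ containing $(M_i,d_{i,t})$ and $(\cX_t,d_t)$ isometrically. The subsequence and correspondence can be chosen so that the following hold.
\begin{enumerate}
\item The convergence is time-wise at almost every time, and at every time at which $\cX$ is continuous. At such times $\mu^i_t\to\mu_t$ in the $W_1$-distance of $Z_t$.
\item The mean distance $D(t)=\iint d_t\,d\mu_t\,d\mu_t$ is right continuous. If it is continuous at $t_0$, then $\cX$ is continuous at $t_0$. In that case $t\mapsto(\cX_t,d_t,\mu'_t)$ is Gromov-$W_1$ continuous at $t_0$ for every conjugate heat flow $\mu'$ of finite variance defined there.
\item Suppose that the convergence is time-wise at $t$, and that $x_i\in M_i$ converge to $x\in\cX_t$ in $Z_t$. Then $(x_i,t)\to x$ within the correspondence, and the flows based at $(x_i,t)$ $\bF$-converge to $(\cX_{<t},(\nu_{x;s})_{s<t})$.
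\end{enumerate}
\end{theorem}

In \cite{Bam20b}, the compactness statement and (1) are Theorem 7.6 and Lemma 6.7. Item (2) is Definition 4.25 and Theorem 4.31, and (3) is Theorems 6.23 and 6.40.

Our secondary blow-ups will satisfy, for some $\epsilon_i\to0$,
\begin{equation}\label{static}
R_{g_i}\geq-\epsilon_i\ \text{ everywhere},\qquad R_{g_i}(p_i,0)\leq\epsilon_i .
\end{equation}
By \eqref{duhamel} and \eqref{bochner}, this gives $\int_{-T_i}^0\int|\ric|^2d\mu^i_t\,dt\leq\epsilon_i$. It therefore places us in the static case of Bamler's theory.

\begin{theorem}[Bamler \cite{Bam20c}]\label{structure}
Assume in addition that \eqref{entropy} holds uniformly in $i$, and let $t<0$.
\begin{enumerate}
\item $\cR_t$ is open and dense in $\cX_t$. It is a Riemannian $2n$-manifold whose length metric is $d_t|_{\cR_t}$. We have $\mu_t(\cS_t)=0$ and $d\mu_t=K_\infty\,dg_t$ on $\cR_t$. If $(x_i,t)\to x\in\cR_t$ within the correspondence, then $K_i(p_i,0;x_i,t)\to K_\infty(x)$.
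\item If $(x_i,t)\to x\in\cX_t$ within the correspondence, then $\cN_{x_i,t}(\tau)\to\cN_x(\tau)$ for all $\tau>0$. The number $\cN_x(0)=\lim_{\tau\to0}\cN_x(\tau)$ is $0$ if $x\in\cR_t$, and is at most $-\epsilon_0$ if $x\in\cS_t$. Here $\epsilon_0=\epsilon_0(n)>0$.
\item If \eqref{static} holds, then $\cX$ is static, $\cR$ is Ricci flat, and $\dimM\cS_t\leq2n-4$.
\item Suppose that \eqref{static} holds and that $\cN_{p_i,0}(\tau)$ converges to the same constant for all $\tau>0$. Then there are a metric cone $(N,d_N)$ and a probability measure $\mu$ on it such that $(\cX_t,d_t,\mu_t)\cong(N,\sqrt{|t|}\,d_N,\mu)$ for all $t<0$.
\end{enumerate}
\end{theorem}

In \cite{Bam20c}, item (1) is Theorems 2.4 and 2.5, combined with \cite[Theorem 9.31]{Bam20b}. Item (2) is Theorems 2.6, 2.10 and 2.11. Item (3) is Theorems 2.16 and 15.60, and (4) is the Ricci flat case of Theorem 2.18.

\section{Continuity of the blow-up limits}\label{sec:3}

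\subsection{Set up}

Let $v$ be a $\Lambda$-barrier. Integrating \eqref{barrier} along a geodesic and then in time gives
\begin{equation}\label{vlocal}
v(y,s)\leq e^{\Lambda(d_t(x,y)+|t-s|)}v(x,t).
\end{equation}
Since $\Box v\geq-\Lambda v$, formula \eqref{duhamel} gives
\begin{equation}\label{vheat}
P_{s,t}\big(v(\cdot,s)\big)\leq e^{\Lambda(t-s)}v(\cdot,t),\qquad s\leq t .
\end{equation}
This last inequality is all that we need to know about the region where $R$ is large.

\begin{definition}
A sequence of pointed K\"ahler-Ricci flows $(M_i,(g_{i,t})_{t\in[-T_i,0]},p_i)$ with $T_i\to\infty$ is \emph{admissible} if, for some fixed $\Lambda$, each flow satisfies \eqref{entropy} and has a $\Lambda$-barrier $v_i$ with $v_i(p_i,0)\leq\Lambda$.
\end{definition}

\begin{lemma}\label{vertex}
For the flows $g_{i,t}$ and Ricci vertices $p_i$ of the introduction, the sequence $(X,(g_{i,t+1/2})_{t\leq0},p_i)$ is admissible.
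\end{lemma}

\begin{proof}
We first work on the original flow. Put $m(t)=\min_Xu(\cdot,t)$ and $v=u-m+1$. The Ricci potential estimate \cite[Theorem 1.5]{JST} and the parabolic Schwarz lemma (see \cite{ST,JST}) state that
\[
|\Delta v|+|\nabla v|^2\leq\frac{Cv}{1-t},\qquad |\tr_{\omega}\theta_Y|\leq C
\]
on $X\times[0,1)$. The trace of \eqref{potential} then gives $|R|\leq Cv/(1-t)$. Also $R\geq-C$ by the maximum principle.

Multiply \eqref{potential} by $1-t$ and differentiate in time. By \eqref{kahler}, the function $\partial_t((1-t)u)+(1-t)R$ is pluriharmonic on $X$, so it depends only on $t$. Adding a function of time to $u$ does not change $v$, so we may assume that $\partial_tu=u/(1-t)-R$. The function $m$ is locally Lipschitz. Where it is differentiable, $m'(t)=\partial_tu(p,t)$ for any Ricci vertex $p$ at time $t$. As $v(p,t)=1$, we obtain
\[
|\partial_tv|=\Big|\frac{v-1}{1-t}-R+R(p,t)\Big|\leq\frac{Cv}{1-t}.
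\]

Hence $v_i(\cdot,t)=v(\cdot,t_i+(1-t_i)t)$ is a $\Lambda$-barrier for $g_{i,t}$ on $t\leq\frac12$, with $\Lambda$ independent of $i$. Since $v_i(p_i,0)=1$, we have $v_i(p_i,\frac12)\leq e^{\Lambda/2}$. By scale invariance, the left side of \eqref{entropy} is at least $\nu[g(0),2]>-\infty$. Enlarging $\Lambda$ finishes the proof.
\end{proof}

In Sections \ref{sec:lower} and \ref{sec:upper} we fix one K\"ahler-Ricci flow with a $\Lambda$-barrier. Constants $C$ depend only on $n$, $\Lambda$ and $A$. Recall that a $1$-Lipschitz function on a compact manifold is a uniform limit of smooth $1$-Lipschitz functions.

\subsection{Heat flow estimate and distance distortion lower bound}\label{sec:lower}

The idea of combining the three equations \eqref{bochner} comes from \cite[Lemma 3.1]{BZ17}. For bounded scalar curvature, \cite[Lemma 2.1]{LQSW} contains estimates like the next one with $\sup|\nabla f|$ on the right. We need the average of $|\nabla f|^2$ in its place.

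\begin{lemma}\label{derivatives}
Let $f\in C^\infty(M)$, $s<t$ and $E=P_{s,t}(|\nabla f|_s^2)$. Then $|\nabla P_{s,t}f|_t\leq\sqrt E$, and
\[
\max\big\{|\partial_tP_{s,t}f|,\ |\partial_sP_{s,t}f|\big\}\leq\left(\sqrt{\frac{n}{t-s}}+\sqrt{R(\cdot,t)+\Lambda}\right)\sqrt E .
\]
\end{lemma}

\begin{proof}
Let $w(\cdot,\sigma)=P_{s,\sigma}f$, and evaluate everything at a fixed point $x$. By \eqref{duhamel} and \eqref{bochner},
\begin{gather*}
|\nabla w|^2(x,t)+2\int_s^tP_{\sigma,t}|\nabla^2w|^2\,d\sigma=E,\\
2\int_s^tP_{\sigma,t}|\ric|^2\,d\sigma\leq R(x,t)+\Lambda .
\end{gather*}
The first line contains the gradient bound.

Put $\phi(\sigma)=P_{\sigma,t}(\Delta w(\cdot,\sigma))$. Then $\phi(t)=\partial_tP_{s,t}f$ and $\phi(s)=-\partial_sP_{s,t}f$. Since $(\Delta w)^2\leq2n|\nabla^2w|^2$, we have $\int_s^t\phi^2\leq nE$. So $|\phi|\leq\sqrt{nE/(t-s)}$ somewhere in $[s,t]$. Finally $\phi'=2P_{\sigma,t}\langle\ric,\nabla^2w\rangle$, and the Cauchy-Schwarz inequality gives $\int_s^t|\phi'|\leq\sqrt{(R(x,t)+\Lambda)E}$.
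\end{proof}

\begin{corollary}\label{lower}
If $0<t-s\leq A$ and $v(x,t),v(y,t)\leq A$, then \eqref{moment} holds and
\[
d_s(x,y)\leq d_t(x,y)+C\sqrt{t-s}.
\]
\end{corollary}

\begin{proof}
Let $f$ be smooth with $|\nabla f|_s\leq1$. By \eqref{vlocal}, $R\leq C$ on $\{x,y\}\times[s,t]$. Integrating the bound for $\partial_\sigma P_{s,\sigma}f$ over $\sigma\in(s,t)$ gives $|P_{s,t}f-f|\leq C\sqrt{t-s}$ at $x$ and at $y$. Since $P_{s,t}f$ is $1$-Lipschitz for $d_t$, it follows that $f(y)-f(x)\leq d_t(x,y)+C\sqrt{t-s}$. Letting $f$ tend to $d_s(x,\cdot)$ proves both claims.
\end{proof}

\subsection{The trace identity and distance distortion upper bound}\label{sec:upper}

Identity \eqref{key} is familiar when the reference time is the initial time or the singular time; see \cite{TZ} and \cite[Proposition 2.1]{JS2}. We apply it with a reference time just after $s$.

\begin{lemma}\label{average}
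Let $0<h\leq A$, $[b-3h,b]\subset I$ and $v(x,b)\leq A$. If $f\in C^\infty(M)$ and $|\nabla f|_b\leq1$ on $M$, then
\[
\left(\frac1h\int_{b-3h}^{b-2h}P_{s,b-h}\big(|\nabla f|_s^2\big)(x)\,ds\right)^{1/2}\leq1+C\sqrt h .
\]
\end{lemma}

\begin{proof}
Put $\psi(\cdot,s)=\int_s^b(b-\sigma)R(\cdot,\sigma)\,d\sigma$. By \eqref{kahler} we have $\partial_s^2\omega_s=-\ddbar R$, so Taylor's formula gives
\[
\omega_b=\omega_s-(b-s)\ric(\omega_s)-\ddbar\psi(\cdot,s).
\]
Since $\partial_s\psi=-(b-s)R$, the trace of this equation is $\tr_{\omega_s}\omega_b=n+\Box\psi$. This is \eqref{key}.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_b$ with respect to $\omega_s$. By \eqref{kahler}, $\sum_j\log\lambda_j=-\int_s^bR\,d\sigma$. Therefore
\begin{equation}\label{Q}
Q:=\sum_{j=1}^n(\lambda_j-1-\log\lambda_j)=\Box\psi+\int_s^bR\,d\sigma .
\end{equation}
From $\log\lambda\leq2(\sqrt\lambda-1)$ we get $\lambda-1-\log\lambda\geq(\sqrt\lambda-1)^2$. Hence $Q\geq0$ and
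\begin{equation}\label{gradQ}
|\nabla f|_s\leq\max_j\sqrt{\lambda_j}\leq1+\sqrt Q .
\end{equation}

For $b-3h\leq s\leq\sigma\leq b$ we have $|R(\cdot,\sigma)|\leq Cv(\cdot,s)$ on all of $M$, by \eqref{barrier} and \eqref{vlocal}. Thus
\[
|\psi(\cdot,s)|\leq Ch^2v(\cdot,s),\qquad \int_s^bR\,d\sigma\leq Ch\,v(\cdot,s).
\]
By \eqref{vheat}, $P_{s,b-h}(v(\cdot,s))(x)\leq C$ for $s\in[b-3h,b-2h]$. So \eqref{Q} and \eqref{duhamel} give
\[
\int_{b-3h}^{b-2h}P_{s,b-h}Q(x)\,ds\leq\Big[P_{s,b-h}\big(\psi(\cdot,s)\big)(x)\Big]_{s=b-3h}^{s=b-2h}+Ch^2\leq Ch^2 .
\]
The lemma follows from \eqref{gradQ} and the triangle inequality in $L^2$ of the probability measure $h^{-1}d\nu_{x,b-h;s}\,ds$ on $M\times[b-3h,b-2h]$.
\end{proof}

We can now move a Lipschitz function to an earlier time using only the forward heat flow.

\begin{lemma}\label{transfer}
Under the assumptions of Lemma \ref{average}, the function
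\[
f_h=\int_2^3P_{b-\beta h,\,b-h}f\,d\beta
\]
satisfies $|\nabla f_h|_{b-h}(x)\leq1+C\sqrt h$ and $|f_h(x)-f(x)|\leq C\sqrt h$.
\end{lemma}

\begin{proof}
Let $E_\beta=P_{b-\beta h,b-h}(|\nabla f|^2_{b-\beta h})(x)$. Lemmas \ref{derivatives} and \ref{average} give
\[
|\nabla f_h|_{b-h}(x)\leq\int_2^3\sqrt{E_\beta}\,d\beta\leq1+C\sqrt h .
\]
The times $b-\beta h$ and $b-h$ are at least $h$ apart, and $R(x,b-h)\leq C$. So the same two lemmas give
\[
|\partial_hf_h(x)|\leq\int_2^3(1+\beta)\Big(\sqrt{n/h}+C\Big)\sqrt{E_\beta}\,d\beta\leq\frac{C}{\sqrt h}.
\]
This also holds for all smaller $h$, and $f_h\to f$ as $h\to0$ because the flow is smooth. Integrating in $h$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{vlocal}, $v(x,t),v(y,t)\leq C$. Corollary \ref{lower} gives \eqref{moment} and one half of \eqref{distortion}. Applied to the pairs $(p,x)$ and $(p,y)$, it also gives $d_s(x,y)\leq C$. By \eqref{vlocal} again, $v(\cdot,t)\leq C$ along a minimizing $g_s$-geodesic from $x$ to $y$.

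Let $f$ be smooth with $|\nabla f|_t\leq1$. Apply Lemma \ref{transfer} with $b=t$ and $h=t-s$ at each point of this geodesic. We get
\[
f(y)-f(x)\leq f_h(y)-f_h(x)+C\sqrt h\leq(1+C\sqrt h)\,d_s(x,y)+C\sqrt h .
\]
Letting $f$ tend to $d_t(x,\cdot)$ gives the other half of \eqref{distortion}.
\end{proof}

\subsection{Continuity of the limiting metric flow}\label{sec:cont}

Fix an admissible sequence, and pass to a limit $(\cX,(\mu_t)_{t<0})$ as in Theorem \ref{compactness}. Constants may depend on $n$ and $\Lambda$, but not on $i$. By \eqref{vlocal}, Theorem \ref{main3} applies with $p=p_i$ on any bounded time interval once $i$ is large. In particular,
\begin{equation}\label{basemoment}
\int d_{i,t}(p_i,\cdot)\,d\mu^i_t\leq C(A)\sqrt{|t|},\qquad -A\leq t\leq0 .
\end{equation}

\begin{proposition}\label{GW}
The flow $\cX$ is continuous at every $t<0$. Hence the convergence is time-wise at every $t<0$.
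\end{proposition}

\begin{proof}
Let $D_i(t)=\iint d_{i,t}\,d\mu_t^i\,d\mu_t^i$, and let $-A\leq s<t<0$. By the semigroup property,
\[
D_i(s)=\iint e\,d\mu^i_t\,d\mu^i_t,\qquad\text{where}\quad e(x,y)=\iint d_{i,s}\,d\nu_{x,t;s}\,d\nu_{y,t;s}.
\]
By \eqref{concentration}, $0\leq e\leq d_{i,t}+\sqrt{H(t-s)}$ everywhere. For $x,y\in B=B(p_i,t,\rho)$, estimates \eqref{moment} and \eqref{distortion} give
\[
e(x,y)\geq d_{i,t}(x,y)-C(A,\rho)\sqrt{t-s}.
\]
By \eqref{basemoment}, the complement of $B\times B$ has $\mu_t^i\otimes\mu_t^i$-measure at most $C(A)/\rho$. By \eqref{concentration} and the Cauchy-Schwarz inequality, the integral of $d_{i,t}$ over this complement is at most $C(A)\rho^{-1/2}$. Therefore
\[
|D_i(t)-D_i(s)|\leq C(A,\rho)\sqrt{t-s}+C(A)\rho^{-1/2}.
\]
By Theorem \ref{compactness}(1), $D$ satisfies the same inequality for $s,t$ outside a null set. By right continuity it does so for all $s,t$. As $\rho$ is arbitrary, $D$ is continuous. Now apply Theorem \ref{compactness}(2) and (1).
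\end{proof}

To pass from convergence of measures to Gromov-Hausdorff convergence we bound the mass of balls from below. This step follows the approach of \cite[Section 7]{JST} and \cite[Proposition 2.7]{Hal}.

\begin{lemma}\label{mass}
Let $t<0$ and $A<\infty$. There is $C=C(t,A)$ such that for large $i$, all $y\in B(p_i,t,A)$ and all $0<r\leq1$,
\[
C^{-1}\leq K_i(p_i,0;y,t)\leq C,\qquad C^{-1}r^{2n}\leq\mu^i_t(B(y,t,r))\leq Cr^{2n}.
\]
\end{lemma}

\begin{proof}
By \eqref{vlocal}, $R\leq C$ on $B(p_i,t,A+1)\times[t,0]$. Let $w=K_i(\cdot,\cdot;y,t)$. Lemma \ref{standard}(2) gives $w\leq C$ on $M_i\times[t/2,0]$ and $w(y,0)\geq C^{-1}$. Since $d_{i,0}(p_i,y)\leq C$ by \eqref{distortion}, Lemma \ref{standard}(3) gives $w(p_i,0)\geq C^{-1}$. This proves the kernel bounds. Using them with $A+1$ in place of $A$, we obtain the mass bounds from Lemma \ref{standard}(1).
\end{proof}

\begin{proposition}\label{GH}
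\leavevmode
\begin{enumerate}
\item Let $t<0$. In $Z_t$, the sequence $p_i$ is bounded, and every point of $\cX_t$ is a limit of points of $M_i$. Every bounded sequence $x_i\in M_i$ subconverges to a point of $\cX_t$, and the same holds along any subsequence of indices.
\item After passing to a subsequence, the maps $F_i(t)=(M_i,d_{i,t},p_i)$ converge in $d_{PGH}$, locally uniformly on $(-\infty,0]$, to a continuous map $F$. For $t<0$ we have $F(t)=(\cX_t,d_t,q_t)$, where
\[
\int d_t(q_t,\cdot)\,d\mu_t\leq C\sqrt{|t|}\qquad\text{if }-1\leq t<0 .
\]
\end{enumerate}
\end{proposition}

Item (1) has the following immediate consequences. The space $\cX_t$ is proper. On each bounded subset of $Z_t$, each of $M_i$ and $\cX_t$ lies in an $o(1)$-neighborhood of the other. Hence $(M_i,d_{i,t},x_i)\to(\cX_t,d_t,x)$ in the pointed Gromov-Hausdorff sense whenever $x_i\to x$ in $Z_t$. In particular $\cX_t$ is a length space.

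\begin{proof}
(1) By Proposition \ref{GW}, $\mu^i_t\to\mu_t$ in the $W_1$-distance of $Z_t$. So $p_i$ is bounded by \eqref{basemoment}, and every point of $\cX_t=\operatorname{supp}\mu_t$ is a limit of points of $M_i$.

Let $x_i$ be bounded and let $0<r\leq1$. Test the convergence against an $r^{-1}$-Lipschitz function with values in $[0,1]$ that equals $1$ on $B^{Z_t}(x_i,r)$ and vanishes outside $B^{Z_t}(x_i,2r)$. Lemma \ref{mass} gives
\[
\mu_t\big(B^{Z_t}(x_i,2r)\big)\geq c(r)>0\qquad\text{for large }i.
\]
Thus the distance from $x_i$ to $\cX_t$ tends to zero. Since $\mu_t$ is finite, no subsequence of $x_i$ is $4r$-separated. So the sequence is totally bounded and has a Cauchy subsequence. This converges to a point of $\cX_t$, because $\cX_t$ is complete.

(2) By \eqref{distortion}, the identity map of $M_i$ shows that the $F_i$ are equicontinuous on bounded intervals. By (1) and a diagonal argument, a subsequence converges at every rational $t<0$. It then converges locally uniformly on $(-\infty,0]$ to a continuous map $F$. For $t<0$, let $q_t$ be any subsequential limit of $p_i$ in $Z_t$. Then $F(t)=(\cX_t,d_t,q_t)$, and \eqref{basemoment} passes to the limit.
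\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Pass to a further subsequence along which the flows based at $(p_i,\frac12)$ converge to a limit $\cX'$ over $(-\infty,\frac12)$. By Lemma \ref{vertex}, Propositions \ref{GW} and \ref{GH} apply to $\cX'$ at all times $t<\frac12$.

In particular, we may assume that $p_i$ converges in $Z_0$ to a point $p_\infty\in\cX'_0$. By Theorem \ref{compactness}(3), the flows based at $(p_i,0)$ converge to $(\cX'_{<0},(\nu_{p_\infty;t}))$. Uniqueness of the future continuous limit gives $\cX_{<0}\cong\cX'_{<0}$. With our convention for $\cX_0$, we thus have $\cX=\cX'_{\leq0}$. The theorem now follows from Propositions \ref{GW} and \ref{GH}(2), together with Theorem \ref{compactness}(2).
\end{proof}

\section{Structure of the time slices}\label{sec:4}

In this section $\cX$ is the limit of an arbitrary admissible sequence, and $t_0<0$ is fixed. By Proposition \ref{GW} and Theorem \ref{compactness}(3), points that converge in $Z_{t_0}$ also converge within the correspondence. So Theorem \ref{structure}(1) and (2) apply to them.

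\subsection{Volume bounds}

\begin{proposition}\label{singularspace}
$(\cX_{t_0},d_{t_0},\cR_{t_0},g_{t_0})$ is a singular space of dimension $2n$.
\end{proposition}

\begin{proof}
By Proposition \ref{GH}(1) and Theorem \ref{structure}(1), only the volume bounds remain to be proved. Approximate each point of $\cX_{t_0}$ by points of $M_i$, and pass to the limit in Lemma \ref{mass}. For $x$ in a bounded subset of $\cX_{t_0}$ and $0<r<1$, we obtain
\[
C^{-1}r^{2n}\leq\mu_{t_0}(B(x,r))\leq Cr^{2n},
\]
and $C^{-1}\leq K_\infty\leq C$ on $B(x,1)\cap\cR_{t_0}$. The volume bounds follow, since $\mu_{t_0}(B(x,r))=\int_{B(x,r)\cap\cR_{t_0}}K_\infty\,dg_{t_0}$.
\end{proof}

\subsection{Blow-ups of a time slice and the singular set}

Let $r_k\to0$, $i(k)\to\infty$ and $a\in\{0,1\}$, and let $\hat p_k\in M_{i(k)}$ be bounded in $Z_{t_0}$. For large $k$, consider the flows
\begin{equation}\label{rescale}
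\hat g_{k,t}=r_k^{-2}g_{i(k),\,t_0+r_k^2(t+a)},\qquad t\leq0,
\end{equation}
based at $(\hat p_k,0)$. When $r_k\leq1$, this rescaling preserves \eqref{barrier} and \eqref{entropy}. The rescaled barrier $\hat v_k$ is bounded at $(\hat p_k,0)$ by \eqref{vlocal}, and
\[
-\Lambda r_k^2\leq R_{\hat g_k}\leq\Lambda r_k^2\hat v_k .
\]
So the sequence \eqref{rescale} is admissible and satisfies \eqref{static}.

\begin{lemma}\label{blowup}
Let $x_k\in\cX_{t_0}$ be bounded and let $r_k\to0$. A subsequence of $(\cX_{t_0},r_k^{-1}d_{t_0},x_k)$ converges to a pointed singular space $(N,d_N,o)$ whose singular set $\Sigma$ satisfies $\dimM\Sigma\leq2n-4$. The convergence can be realized so that every subsequential limit of points $y_k\in\cS_{t_0}$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
Choose $i=i(k)\geq k$ so large that the following hold in $Z_{t_0}$.
\begin{enumerate}
\item[(a)] On the unit ball about $x_k$, each of $M_i$ and $\cX_{t_0}$ lies in the $r_k/k$-neighborhood of the other.
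\item[(b)] Every $y\in\cS_{t_0}\cap B(x_k,1)$ is within $r_k/k$ of a point $y'\in M_i$ with $\cN_{y',t_0}(r_k^2/k)\leq-\epsilon_0/2$.
\end{enumerate}
Proposition \ref{GH}(1) gives (a). For (b), take a finite $r_k/(2k)$-net in $\cS_{t_0}\cap B(x_k,1)$, approximate its points by points of $M_i$, and apply Theorem \ref{structure}(2).

Choose $\hat p_k\in M_{i(k)}$ within $r_k/k$ of $x_k$, and let $\hat\cX$ be a subsequential limit of \eqref{rescale} with $a=1$. Put $N=\hat\cX_{-1}$ and $\Sigma=\hat\cS_{-1}$. Then $N$ is a singular space by Proposition \ref{singularspace}, and $\dimM\Sigma\leq2n-4$ by Theorem \ref{structure}(3). By Proposition \ref{GH}(1), the spaces $(M_{i(k)},r_k^{-1}d_{i(k),t_0},\hat p_k)$ subconverge to $(N,d_N,o)$ for some $o$, inside the space $\hat Z_{-1}$ of the new correspondence. By (a), the spaces $(\cX_{t_0},r_k^{-1}d_{t_0},x_k)$ have the same limit. We realize their convergence by moving each point to a nearest point of $M_{i(k)}$.

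Suppose that $y_k\in\cS_{t_0}$ converge to $y\in N$ along a subsequence. Then the points $y_k'$ from (b) converge to $y$ in $\hat Z_{-1}$. In the flow $\hat g_k$, monotonicity gives $\cN_{y_k',-1}(\tau)\leq-\epsilon_0/2$ for $\tau\geq1/k$. By Theorem \ref{structure}(2), $\cN_y(\tau)\leq-\epsilon_0/2$ for every $\tau>0$. So $y$ is not regular.
\end{proof}

Reducing the dimension bound to static blow-ups by an iterated covering is the strategy of \cite[Section 6]{Bam18} and \cite{HJST}. We apply it to the singular set itself, and we let the ratio of scales depend on the ball. No uniform curvature estimate is then needed.

\begin{proposition}\label{dimension}
$\dimM\cS_{t_0}\leq2n-4$.
\end{proposition}

\begin{proof}
Fix $\alpha>2n-4$ and a compact set $S\subset\cS_{t_0}$. We claim that there is $\delta\in(0,\frac12)$ with the following property. For every $x\in S$ and $0<r\leq\delta$, there is $\lambda\in[\delta,\frac12]$ such that $S\cap B(x,r)$ is covered by at most $\lambda^{-\alpha}$ balls of radius $\lambda r$ centered in $S$.

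Otherwise, take a counterexample $(x_k,r_k)$ for each $\delta=1/k$ and apply Lemma \ref{blowup}. Since $\dimM\Sigma<\alpha$, there is $\lambda\in(0,\frac12]$ such that $\Sigma\cap\overline B(o,1)$ is covered by at most $\lambda^{-\alpha}$ open balls of radius $\lambda/4$. All subsequential limits of points of $S\cap B(x_k,r_k)$ lie in $\Sigma\cap\overline B(o,1)$. So for large $k$, the set $S\cap B(x_k,r_k)$ is a union of at most $\lambda^{-\alpha}$ sets of diameter less than $\lambda r_k$. This contradicts the choice of $(x_k,r_k)$ once $1/k\leq\lambda$, and proves the claim.

Cover $S$ by finitely many balls of radius $\delta$ centered in $S$, say $L$ of them, and let $0<\rho<\delta$. As long as the cover contains a ball of radius greater than $\rho$, replace that ball by those given by the claim. A replacement at least halves the radius, and it does not increase the sum of the $\alpha$-th powers of the radii. The process therefore stops at a cover of $S$ with all radii in $(\delta\rho,\rho]$. This cover has at most $L\delta^\alpha(\delta\rho)^{-\alpha}=L\rho^{-\alpha}$ members. Since $\cS_{t_0}$ is closed and $\cX_{t_0}$ is proper, the proposition follows.
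\end{proof}

\subsection{Tangent cones}

As in the last subsection of \cite{HJST}, we identify a tangent cone with the final slice of a static soliton. Here Proposition \ref{GH}(2) supplies the identification.

\begin{proposition}\label{cones}
Every tangent cone of $(\cX_{t_0},d_{t_0})$ is a metric cone whose vertex is the base point.
\end{proposition}

\begin{proof}
Suppose that $(\cX_{t_0},r_k^{-1}d_{t_0},x)$ converges to a pointed space $\mathcal C$, where $r_k\to0$. Choose $x_i\in M_i$ with $x_i\to x$ in $Z_{t_0}$. By Proposition \ref{GH}(1) and Theorem \ref{structure}(2), we can choose $i=i(k)\geq k$ such that
\begin{gather*}
d_{PGH}\big((M_i,r_k^{-1}d_{i,t_0},x_i),(\cX_{t_0},r_k^{-1}d_{t_0},x)\big)\leq1/k,\\
|\cN_{x_i,t_0}(2^jr_k^2)-\cN_x(2^jr_k^2)|\leq1/k\qquad\text{for all integers }|j|\leq k .
\end{gather*}
Let $(\hat\cX,(\hat\mu_t))$ be a subsequential limit of \eqref{rescale} with $a=0$ and $\hat p_k=x_{i(k)}$. In these flows $\cN_{\hat p_k,0}(\tau)\to\cN_x(0)$ for each $\tau=2^j$, and hence for all $\tau>0$ by monotonicity. By Theorem \ref{structure}(4),
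\[
(\hat\cX_t,\hat d_t,\hat\mu_t)\cong(N,\sqrt{|t|}\,d_N,\mu)
\]
for a metric cone $N$ with vertex $o$.

Apply Proposition \ref{GH}(2) to the flows $\hat g_k$. It gives a continuous map $F$ on $(-\infty,0]$ with $F(0)=\mathcal C$ and $F(t)=(N,\sqrt{|t|}\,d_N,q_t)$ for $t<0$. Since $\mu$ has finite variance,
\[
\hat d_t(q_t,o)\leq\int\hat d_t(q_t,\cdot)\,d\hat\mu_t+\sqrt{|t|}\int d_N(o,\cdot)\,d\mu\longrightarrow0\qquad\text{as }t\nearrow0 .
\]
As $N$ is a cone, $(N,\sqrt{|t|}\,d_N,o)\cong(N,d_N,o)$. Hence $\mathcal C=\lim_{t\nearrow0}F(t)=(N,d_N,o)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

In the proof of Theorem \ref{main1} we showed that $\cX=\cX'_{\leq0}$, where $\cX'$ is, up to a time shift, the limit of an admissible sequence with final time $\frac12$. So Propositions \ref{singularspace}, \ref{dimension} and \ref{cones} apply to $\cX_t$ for every $t\leq0$. They give (1), (2) and the first assertion of (3). The second assertion of (3) is Lemma \ref{blowup} with $x_k$ constant. \qed

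\begin{remark}
The Ricci vertices and the rationality of $[\omega_0]$ were used only in Lemma \ref{vertex}. If one grants the bound $|R|\leq C/(1-t)$ of \cite[Theorem 1.1]{JS1}, then $v\equiv1$ is a barrier for the rescaled flows. The same proof then gives Theorems \ref{main1} and \ref{main2} for arbitrary base points and arbitrary initial K\"ahler classes.
\end{remark}

\end{document}
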